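\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ho}{\widetilde H}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{A Short Proof of the Higher Nerve Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Doolittle, Duna, Goeckner, Holmes and Lyle showed that the depth of a
Stanley-Reisner ring $k[\Delta]$ and the $f$-vector of $\Delta$ can be read
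from the homologies of the higher nerves of $\Delta$. We give a short proof of
their theorem. It expresses the local cohomology of $k[\Delta]$ through the
relative cohomology of consecutive nerves, and it uses neither Hochster's
formula nor any nerve theorem.
\end{abstract}

\maketitle

\section{Introduction}

The nerve of a family of sets, which records the subfamilies that have a common
element, is a classical tool of topological combinatorics \cite{Bo48, Bj95}.
Dao, Doolittle, Duna, Goeckner, Holmes and Lyle \cite{DDD19} refined it by also
recording the number of common elements.

\begin{defn}
Let $A_1,\dots,A_r$ be the facets of a simplicial complex $\Delta$, and put
$A_F:=\bigcap_{a\in F}A_a$ for nonempty $F\subseteq[r]$. For $j\ge0$, the
\textit{$j$th nerve} of $\Delta$ is the simplicial complex
\[
N_j=N_j(\Delta):=\{\varnothing\}\cup
\{F\subseteq[r] \colon F\neq\varnothing,\ |A_F|\ge j\}.
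\]
\end{defn}

The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.3]{DDD19}}]\label{mainthm}
Fix a field $k$ and a simplicial complex $\Delta$ of dimension $d-1$, and take
all homology with coefficients in $k$. The following hold.
\begin{enumerate}
\item If $1\le j\le d$ and $i+j>d$, then $\ho_i(N_j)=0$
(see Corollary \ref{part1}).
\item $\depth k[\Delta]=\inf\{i+j \colon \ho_i(N_j)\ne0\}$, where $j\ge1$ and
$i\ge-1$ (see Theorem \ref{part2}).
\item If $i\ge0$, then
$f_i(\Delta)=\displaystyle\sum_{j=i+1}^d\binom{j-1}{i}\chi(N_j)$
(see Theorem \ref{part3}).
\end{enumerate}
\end{theorem}

The proof in \cite{DDD19} uses Quillen's fiber lemma to replace each $N_j$ by a
subcomplex of the barycentric subdivision of $\Delta$. For part (2), four lemmas
on links and anti-stars and an induction then reduce the claim to Hochster's
formula. Holmes and Lyle \cite{HL21} later used the same lemmas to obtain a
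depth formula for balanced complexes.

We work with the pairs $(N_j,N_{j+1})$ instead, and none of those tools is
needed. Resolving $k[\Delta]$ by the polynomial rings on the sets $A_F$ shows
that
\[
H^p_\m(k[\Delta])=0
\quad\Longleftrightarrow\quad
H^i(N_j,N_{j+1})=0\ \text{ whenever } i+j=p.
\]
Parts (1) and (2) are then the two ends of the range in which local cohomology
can be nonzero, carried over to the nerves by the long exact sequence of a pair.
Part (3) is the Euler characteristic of the same resolution.

\begin{example}
Let $\Delta$ have facets $\{1,2,3\}$ and $\{3,4,5\}$. Then $N_0=N_1$ is an edge,
$N_2=N_3$ consists of two points, and $N_4=\{\varnothing\}$. The dimensions of
the relevant groups and the Euler characteristics are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
j & \ho_0(N_j) & H^0(N_j,N_{j+1}) & H^1(N_j,N_{j+1}) & \chi(N_j)\\ \hline
1 & 0 & 0 & 1 & 1\\
2 & 1 & 0 & 0 & 2\\
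3 & 1 & 2 & 0 & 2\\ \hline
\end{array}
\]
The relative groups show that $H^p_\m(k[\Delta])\neq0$ exactly for $p=1+1$ and
$p=0+3$. So the depth is $2$, as $\ho_0(N_2)\ne0$ predicts. The last column
gives $f(\Delta)=(1,5,6,2)$.
\end{example}

\begin{remark}
The resolution we use is the well-known Mayer-Vietoris resolution. The idea of
computing local cohomology from a diagram of Cohen-Macaulay quotients is also
known: see Yuzvinsky \cite{Yu87}, Brun-Bruns-R\"omer
\cite[Theorem 1.1]{BBR07}, and \`Alvarez Montaner-Boix-Zarzuela \cite{ABZ20}.
Formula \eqref{local} below is a variant of their decompositions, with subsets
of $[r]$ in place of chains in a poset. The point of this note is that the
summands of this variant assemble into the cohomology of the pairs
$(N_j,N_{j+1})$. Our proof of part (3) is the count of \cite{DDD19} in
condensed form.
\end{remark}

The note is organized as follows. Section \ref{notation} sets up notation and
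lists the textbook facts we rely on. Section \ref{prep} establishes the
equivalence displayed above and deduces part (1). Parts (2) and (3) are proved
in Sections \ref{depthsec} and \ref{fsec}.

\section{Notation and Definitions}\label{notation}

Throughout, $\Delta$ is a simplicial complex on $[n]$ with facets
$A_1,\dots,A_r$, where $r\geq1$, and $d=\max_a|A_a|$. We write $f_i(\Delta)$ for
the number of faces with $i+1$ elements, and
$\chi(N_j)=\sum_{\varnothing\ne F\in N_j}(-1)^{|F|-1}$. Over a field, $\ho_i$
and $\ho^i$ have the same dimension, so we may work with cohomology.

The nerves form a chain $N_0\supseteq N_1\supseteq\cdots$. The complex $N_0$ is
the full simplex on $[r]$, so all of its reduced cohomology vanishes. For $j>d$
we have $N_j=\{\varnothing\}$, whose only nonzero reduced cohomology is
$\ho^{-1}=k$. For $j\ge0$, the pair $(N_j,N_{j+1})$ has the long exact sequence
\begin{equation}\label{les}
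\cdots\to\ho^{i-1}(N_{j+1})\to H^i(N_j,N_{j+1})\to\ho^i(N_j)
\to\ho^i(N_{j+1})\to\cdots.
\end{equation}

Let $S=k[x_1,\dots,x_n]$ with its $\ZZ^n$-grading, and let
$\m=(x_1,\dots,x_n)$. The \textit{support} of $u\in\ZZ^n$ is
$\{v \colon u_v\ne0\}$, and $u\le0$ means that $u_v\le0$ for all $v$. The
Stanley-Reisner ring $k[\Delta]$ is the quotient of $S$ by the monomials whose
support is not a face. It has Krull dimension $d$. For $W\subseteq[n]$, we write
$k[W]$ for the polynomial ring $S/(x_v \colon v\notin W)$. Local cohomology is
given by $H^p_\m(M)=H^p(\check C\otimes_SM)$, where
$\check C=\bigotimes_{v=1}^n(S\to S[x_v^{-1}])$ is the \v Cech complex, a
complex of flat modules.

We use three standard facts.

\begin{enumerate}
\item[(A)] We have $H^p_\m(k[\Delta])=0$ for $p>d$, and $\depth k[\Delta]$ is
the least $p$ with $H^p_\m(k[\Delta])\ne0$. This is Grothendieck's theorem
\cite[Theorem 3.5.7]{BH98}.

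\item[(B)] The space $H^q_\m(k[W])_u$ is $k$ if $q=|W|$, $u\le0$, and $u$ has
support $W$. Otherwise it is $0$. Indeed, $\check C\otimes_Sk[W]$ is the tensor
product over $k$ of the complexes $k[x_v]\to k[x_v,x_v^{-1}]$ for $v\in W$, and
each of these maps is injective with cokernel $x_v^{-1}k[x_v^{-1}]$.

\item[(C)] Suppose the columns of a bounded double complex $D$ have cohomology
only in position $j$, and let $E$ be the complex formed by these cohomology
groups. Then $H^{i+j}(\Tot D)\cong H^i(E)$ for all $i$. The same holds for rows.
Indeed, truncating the columns at position $j$ gives a subcomplex of $D$ whose
maps to $D$ and to $E$ are quasi-isomorphisms on each column, and hence on total
complexes.
\end{enumerate}

\section{Preparatory Results}\label{prep}

Set $C^i:=\bigoplus_{F\subseteq[r],\,|F|=i+1}k[A_F]$ for $i\ge0$. For
$a\notin F$, map $k[A_F]$ to $k[A_{F\cup\{a\}}]$ by the natural surjection times
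the simplicial sign $(-1)^{|\{b\in F \colon b<a\}|}$. Map $k[\Delta]$ to $C^0$
by the natural surjections onto the $k[A_a]$.

\begin{lem}\label{resolution}
The sequence $0\to k[\Delta]\to C^0\to C^1\to\cdots\to C^{r-1}\to0$ is exact.
\end{lem}

\begin{proof}
Let $u\in\NN^n$ have support $U$, and let $\Sigma=\{a \colon U\subseteq A_a\}$.
The monomial $x^u$ is nonzero in $k[A_F]$ exactly when $F\subseteq\Sigma$, and
it is nonzero in $k[\Delta]$ exactly when $\Sigma\ne\varnothing$. So in degree
$u$ the sequence is either zero or the augmented cochain complex of the full
simplex on the nonempty set $\Sigma$. In both cases it is exact.
\end{proof}

\begin{prop}\label{key}
For each integer $p$, we have $H^p_\m(k[\Delta])=0$ if and only if
$H^i(N_j,N_{j+1})=0$ for all $i\in\ZZ$ and $j\ge0$ with $i+j=p$.
\end{prop}

\begin{proof}
The relative cochain complex of $(N_j,N_{j+1})$ has as a basis the nonempty $F$
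with $|A_F|=j$. If $F\subseteq F'$ are two such sets, then
$A_{F'}\subseteq A_F$, and so $A_{F'}=A_F$. Hence the sets $F$ with $A_F$ equal
to a fixed $T\subseteq[n]$ span a direct summand $K_T$ of this complex, and
\begin{equation}\label{relative}
H^i(N_j,N_{j+1})=\bigoplus_{|T|=j}H^i(K_T).
\end{equation}

Now let $u\in\ZZ^n$ have support $T$, and consider the double complex
$D^{i,q}=(\check C^q\otimes_SC^i)_u$. By Lemma \ref{resolution} and flatness,
row $q$ has cohomology only at $i=0$, where it is
$(\check C^q\otimes_Sk[\Delta])_u$. Thus $H^p(\Tot D)\cong H^p_\m(k[\Delta])_u$
by (C).

Column $i$ has cohomology $\bigoplus_{|F|=i+1}H^q_\m(k[A_F])_u$ in position $q$.
By (B), this is zero unless $u\le0$ and $q=|T|$, in which case it has one copy
of $k$ for each $F$ with $A_F=T$. The surjection between two rings $k[A_F]$ with
$A_F=T$ is the identity, so these copies of $k$ form the complex $K_T$. Applying
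(C) again, we get
\begin{equation}\label{local}
H^p_\m(k[\Delta])_u\cong
\begin{cases}
H^{p-|T|}(K_T) & \text{if } u\le0,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

Every $T\subseteq[n]$ is the support of some $u\le0$. So by \eqref{relative} and
\eqref{local}, both conditions in the statement say that $H^{p-|T|}(K_T)=0$ for
all $T$.
\end{proof}

Part (1) of Theorem \ref{mainthm} follows at once.

\begin{cor}\label{part1}
If $1\le j\le d$ and $i+j>d$, then $\ho_i(N_j)=0$.
\end{cor}

\begin{proof}
By (A) and Proposition \ref{key}, $H^i(N_l,N_{l+1})=0$ for every $l\ge j$. So
\eqref{les} gives injections
\[
\ho^i(N_j)\hookrightarrow\ho^i(N_{j+1})\hookrightarrow\cdots
\hookrightarrow\ho^i(N_{d+1}).
\]
The last group is zero because $i\ge1$.
\end{proof}

\section{Depth and higher nerves}\label{depthsec}

\begin{theorem}\label{part2}
We have
$\depth k[\Delta]=\inf\{i+j \colon j\ge1,\ i\ge-1,\ \ho_i(N_j)\ne0\}$.
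\end{theorem}

\begin{proof}
Let $t$ be the depth and let $e$ be the infimum. Since $N_0$ is acyclic,
allowing $j=0$ does not change $e$. By (A) and Proposition \ref{key}, $t$ is the
least value of $i+j$ with $H^i(N_j,N_{j+1})\ne0$.

Choose $i,j$ with $i+j=t$ and $H^i(N_j,N_{j+1})\ne0$. By \eqref{les}, one of
$\ho^{i-1}(N_{j+1})$ and $\ho^i(N_j)$ is nonzero. In either case, $e\le t$.

Now choose $i$ and $j\ge1$ with $i+j=e$ and $\ho^i(N_j)\ne0$. Then
$\ho^i(N_{j-1})=0$ by the minimality of $e$. So \eqref{les} embeds $\ho^i(N_j)$
in $H^{i+1}(N_{j-1},N_j)$, and therefore $t\le(i+1)+(j-1)=e$.
\end{proof}

The next two remarks are not used in the proof of Theorem \ref{mainthm}.

\begin{remark}
If $\Delta$ has only one facet, the infimum is attained at $(i,j)=(-1,d+1)$.
Otherwise it is attained in the range $1\le j\le d$, $0\le i\le d-j$ tabulated
in \cite{DDD19}. To see this, let $s\le d$ be the least size of a facet. A facet
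of size $s$ gives an isolated vertex of $N_s$, which has $r\ge2$ vertices, so
$\ho_0(N_s)\ne0$. On the other hand, every nonzero group outside that range has
$i=-1$ and $j>d$, and so $i+j\ge d\ge s$.
\end{remark}

\begin{remark}
Proposition \ref{key} is related to earlier work through links. For
$T\in\Delta$, the complex $K_T$ is the cochain complex of the full simplex on
$\{a \colon T\subseteq A_a\}$ relative to the nerve of the facets of
$\lk_\Delta T$. Borsuk's Nerve Theorem therefore gives
$H^i(K_T)\cong\ho^{i-1}(\lk_\Delta T)$. With this substitution, \eqref{local}
becomes Hochster's formula \cite[Theorem 5.3.8]{BH98}, and \eqref{relative}
becomes
\[
H^i(N_j,N_{j+1})\cong\bigoplus_{T\in\Delta,\ |T|=j}\ho^{i-1}(\lk_\Delta T).
\]
The inductive step of \cite[Theorem 5.1]{DDD19} amounts to this isomorphism in
the case $\ho^{i-1}(N_j)=\ho^i(N_j)=0$, where the left side is
$\ho^{i-1}(N_{j+1})$. For pure complexes, the corresponding identity of Euler
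characteristics appears in \cite{HL21}.
\end{remark}

\section{The $f$-vector}\label{fsec}

\begin{theorem}\label{part3}
If $i\ge0$, then
$f_i(\Delta)=\displaystyle\sum_{j=i+1}^d\binom{j-1}{i}\chi(N_j)$.
\end{theorem}

\begin{proof}
The ring $k[\Delta]$ has $f_i(\Delta)$ squarefree monomials of degree $i+1$, and
$k[A_F]$ has $\binom{|A_F|}{i+1}=\sum_{j=i+1}^{|A_F|}\binom{j-1}{i}$ of them.
Taking the alternating sum of dimensions in Lemma \ref{resolution} in these
multidegrees gives
\[
f_i(\Delta)=\sum_{\varnothing\ne F\subseteq[r]}(-1)^{|F|-1}
\sum_{j=i+1}^{|A_F|}\binom{j-1}{i}
=\sum_{j=i+1}^d\binom{j-1}{i}\sum_{\varnothing\ne F\in N_j}(-1)^{|F|-1}.
\]
The last inner sum is $\chi(N_j)$.
\end{proof}

\begin{thebibliography}{DDD+19}

\bibitem[ABZ20]{ABZ20}
J.~\`Alvarez Montaner, A.~F. Boix, and S.~Zarzuela,
\textit{On some local cohomology spectral sequences},
Int. Math. Res. Not. IMRN (2020), no.~19, 6197--6293.

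\bibitem[BBR07]{BBR07}
M.~Brun, W.~Bruns, and T.~R\"omer,
\textit{Cohomology of partially ordered sets and local cohomology of section
rings}, Adv. Math. \textbf{208} (2007), 210--235.

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog, \textit{Cohen-Macaulay rings}, revised ed.,
Cambridge University Press, 1998.

\bibitem[Bj\"o95]{Bj95}
A.~Bj\"orner, \textit{Topological methods}, Handbook of Combinatorics,
Elsevier, 1995, 1819--1872.

\bibitem[Bor48]{Bo48}
K.~Borsuk, \textit{On the imbedding of systems of compacta in simplicial
complexes}, Fund. Math. \textbf{35} (1948), 217--234.

\bibitem[DDD+19]{DDD19}
H.~Dao, J.~Doolittle, K.~Duna, B.~Goeckner, B.~Holmes, and J.~Lyle,
\textit{Higher nerves of simplicial complexes},
Algebr. Comb. \textbf{2} (2019), no.~5, 803--813.
Theorem numbers refer to arXiv:1710.06129.

\bibitem[HL21]{HL21}
B.~Holmes and J.~Lyle,
\textit{Rank selection and depth conditions for balanced simplicial complexes},
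Electron. J. Combin. \textbf{28} (2021), no.~2, Paper 2.28; arXiv:1802.03129.

\bibitem[Yuz87]{Yu87}
S.~Yuzvinsky, \textit{Cohen-Macaulay rings of sections},
Adv. Math. \textbf{63} (1987), 172--195.

\end{thebibliography}

\end{document}
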